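\documentclass{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{eucal}
\usepackage{enumerate}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\swapnumbers
\newtheorem{Thm}[equation]{Theorem}
\newtheorem*{Thm*}{Theorem}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Cor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Rem}[equation]{Remark}
\newtheorem{Rec}[equation]{Recollection}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\SH}{SH}
\DeclareMathOperator{\Stab}{Stab}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\bunit}{\bar{\unit}}
\newcommand{\hunit}{\hat{\unit}}
\newcommand{\cA}{\mathscr{A}}
\newcommand{\cB}{\mathscr{B}}
\newcommand{\cF}{\mathscr{F}}
\newcommand{\cS}{\mathscr{S}}
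\newcommand{\cT}{\mathscr{T}}
\newcommand{\bA}{\bar{\cA}}
\newcommand{\EB}{E_{\cB}}
\newcommand{\bE}{\bar E_{\cB}}
\newcommand{\fp}{^{\mathrm{fp}}}
\newcommand{\MF}{\mathrm{Mod}\text{-}\cF^c}

\begin{document}

\title[Residue objects of homological primes]{Residue objects of homological primes:\\ decompositions and ring structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Balmer and Cameron proved that the pure-injective $\EB$ of a homological prime is a summand of $U(\unit)$, where $U$ is right adjoint to a functor into a tensor-triangular field. We decompose $U(\unit)$ completely. For categories generated by invertible objects, we show that a semisimple residue field of characteristic not two can be replaced by one with $U(\unit)\cong\EB$. In general this is impossible: $\EB$ need not be a ring, already in equivariant stable homotopy theory.
\end{abstract}

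\keywords{Tensor-triangular geometry, homological residue field, pure-injective object}
\maketitle

\section{Introduction}

A homological prime $\cB$ of a big tensor-triangulated category $\cT$ comes with an abelian residue field $\cT\to\bA$ and with an object $\EB\in\cT$ that lifts the injective hull of the unit of $\bA$. These constructions underlie a nilpotence theorem~\cite{Bal20a}, a support theory~\cite{Bal20b} and a notion of regularity~\cite{VR}. The basic tool for computing $\EB$ is a theorem of Balmer and Cameron~\cite[Theorem~3.1]{BC}: if $\cB$ comes from a monoidal exact functor $F\colon\cT\to\cF$ to a tt-field, with right adjoint $U$, then $\EB$ is a direct summand of the ring $U(\unit)$.

This identifies $\EB$ when $U(\unit)$ happens to be indecomposable, and leaves three things open. What are the other summands? Can $F$ be chosen so that there are none, and in particular is $\EB$ always a ring \cite[Remark~3.8]{BC}? And what happens for equivariant spectra \cite[Remark~3.7]{BC}? Related work includes a version of the summand theorem for arbitrary tt-functors \cite[Lemma~5.6]{Bal20b}, a description of $\bA$ by coalgebras~\cite{CS}, its invariance under completion~\cite{BKV}, and the realization of homological primes by point-like tt-categories~\cite{BHR}. To our knowledge none of it answers these questions.

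We first determine all the summands, under the hypotheses of~\cite{BC}. Call $\cT$ \emph{cellular} if $\cT^c$ is generated, as a thick subcategory, by $\otimes$-invertible objects. Every category generated by its unit is cellular.

\begin{Thm*}[Theorems~\ref{thm:dec} and~\ref{thm:twists}]
Let $F\colon\cT\to\cF$ be a monoidal exact functor to a tt-field, with right adjoint $U$. Then
\[
U(\unit)\cong\coprod_S E(S)^{(m_S)},\qquad m_S=\dim_{\End(S)}\Hom(\bar FS,\hunit),
\]
where $S$ runs over the simple objects of $\bA$ and $E(S)\in\cT$ lifts the injective hull of $S$. The unit of $\bA$ has a simple socle $\sigma$, and $\EB=E(\sigma)$. If $\cT$ is cellular and $\cF$ is semisimple or is the stable module category of a group of prime order, then $U(\unit)$ is a coproduct of objects $u\otimes\EB$ with $u$ invertible.
\end{Thm*}

Our main positive result turns the summand into an equality.

\begin{Thm*}[Theorem~\ref{thm:ring} and Corollary~\ref{cor:ring}]
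Let $\cT$ be cellular and let $\cB$ come from a monoidal exact functor $F$ to a semisimple tt-field. Suppose that $F$ is symmetric or that the characteristic is not~$2$. Then $\cB$ also comes from a symmetric monoidal exact functor to a semisimple tt-field whose right adjoint $U_0$ satisfies
\[
U_0(\unit)\cong\EB .
\]
In particular, $\EB$ is a commutative ring.
\end{Thm*}

Outside characteristic $2$ we do not need to be given $F$. It is enough that the unit of $\bA$ be simple, so this is also an existence theorem for residue fields. No model of $\cT$ is used. Over algebraically closed fields, fibre functors on finite symmetric tensor categories of the relevant kind are known from~\cite{EG,EO}. Here we must build one without enlarging the field of scalars, which is arbitrary, and without assuming finiteness. We adjoin one variable at a time, using Deligne's splitting algebra~\cite[\S7]{Del}, and divide by a monic polynomial whenever new scalars appear.

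Finally, neither cellularity nor the condition on the characteristic can be dropped, and the ring question of~\cite{BC} has a negative answer.

\begin{Thm*}[Corollary~\ref{cor:SL2} and Theorem~\ref{thm:two}]
In each of the following cases there is a prime $\cB$, coming from a semisimple tt-field, such that $\EB$ has no associative unital multiplication. Thus $\EB\not\cong U(\unit)$ for every choice of $F$.
\begin{enumerate}[\rm(a)]
\item $\cT=\SH(G)$ with $G=\mathrm{SL}_2(\mathbb F_p)$ and $p\ge13$. Here $F$ is symmetric.
\item $\cT$ is a cellular category built from a Hopf algebra of dimension $16$ over $\mathbb F_2$.
\end{enumerate}
\end{Thm*}

Part (a) follows from a computation of $\EB$ in $\SH(G)$ for all finite groups $G$. For all compact Lie groups we also give a necessary and sufficient condition for the objects $U^H(K(p,n))$ of \cite[Remark~3.7]{BC} to be indecomposable; see Theorem~\ref{thm:G}. We do not decide whether $\EB$ is a ring when $\cT$ is cellular and the unit of $\bA$ is not simple.

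Section~\ref{sec:back} fixes notation. The first two theorems are proved in Sections~\ref{sec:dec} and~\ref{sec:ring}, and the third in Sections~\ref{sec:G} and~\ref{sec:two}.

\section{Background on residue fields}\label{sec:back}

Throughout, $\cT$ is a big (that is, rigidly-compactly generated) tt-category.

\begin{Rec}
We use the following facts from \cite[\S2 and Appendix~A]{BKS}. Let $\cA=\mathrm{Mod}\text{-}\cT^c$, with restricted Yoneda functor $X\mapsto\hat X$. A \emph{homological prime} is a maximal Serre $\otimes$-ideal $\cB\subset\cA\fp$. The quotient $\bA=\cA/\Loc(\cB)$ is a locally coherent Grothendieck category with a cocontinuous symmetric tensor product, and $\bA\fp=\cA\fp/\cB$. The right adjoint $R$ of the quotient functor $Q$ preserves coproducts. The functor $X\mapsto\bar X=Q\hat X$ is homological and symmetric monoidal, and every $\bar X$ is flat. The objects $\bar x$ with $x\in\cT^c$ are finitely presented and generate $\bA$.

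Every injective of $\bA$ is $\bar E$ for a unique pure-injective $E\in\cT$ with $\hat E\cong R\bar E$. We call such $E$ \emph{$\cB$-injective}. They satisfy
\begin{equation}\label{eq:hom}
\Hom_\cT(X,E)\cong\Hom_{\bA}(\bar X,\bar E)\qquad\text{for all }X\in\cT.
\end{equation}
For $M\in\bA$ let $E(M)$ be the $\cB$-injective lifting the injective hull of $M$. By definition $\EB=E(\bunit)$. Rings and algebras are associative and unital. By~\eqref{eq:hom}, ring structures on $\EB$ correspond to algebra structures on $\bE$, and commutativity is preserved in both directions.
\end{Rec}

\begin{Rec}\label{rec:field}
A \emph{tt-field} is a nonzero big tt-category $\cF$ in which all objects are coproducts of compact ones and all nonzero objects are $\otimes$-faithful. Every $\hat Y$ is then projective and injective in $\MF$, and the finitely presented objects of $\MF$ have finite length \cite[\S5]{BKS}. If $\cF$ is \emph{semisimple}, meaning that all triangles split, then $\MF\simeq\cF$ and $\hunit$ is simple.

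Let $F\colon\cT\to\cF$ be a monoidal exact functor to a tt-field, not necessarily symmetric, with right adjoint $U$. By \cite[Lemma~2.2]{BC}, the induced functor $\hat F$ on modules has kernel $\Loc(\cB)$ for a homological prime $\cB$. We call $F$ a \emph{residue field at $\cB$}. We have $\hat F=\bar FQ$, where $\bar F\colon\bA\to\MF$ is exact, faithful and monoidal, and symmetric if $F$ is. It has a right adjoint $\bar U$ with $R\bar U\hat Y\cong\widehat{UY}$. As $\bar F$ is exact, $\bar U$ preserves injectives. So $U(\unit)$ is $\cB$-injective, with image $\bar U(\hunit)$ in $\bA$. It is a ring because $U$ is lax monoidal.
\end{Rec}

\section{The summands of $U(\unit)$}\label{sec:dec}

The first lemma needs no residue field and may be known to experts. Its nilpotence argument follows \cite[\S4]{BKS}.

\begin{Lem}\label{lem:uniform}
For every homological prime $\cB$, any two nonzero subobjects of $\bunit$ intersect nontrivially. Hence $\End_\cT(\EB)$ is local and $\EB$ is indecomposable.
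\end{Lem}

\begin{proof}
Let $I\subsetneq\bunit$ be finitely presented, and write $IM$ for the image of $I\otimes M\to M$. The objects $M\in\bA\fp$ killed by a power of $I$ form a Serre $\otimes$-ideal containing $\bunit/I\neq0$. By maximality of $\cB$ it contains $\bunit$, so $I$ is nilpotent. A sum of two nilpotent subobjects is nilpotent. Therefore $\bunit$ is not the sum of two proper subobjects in $\bA\fp$.

We now dualize. The functor $x\mapsto\widehat{x^\vee}$ is cohomological on $\cT^c$, since its value at $z$ is $\Hom(z\otimes x,\unit)$. It therefore extends to an exact duality $D$ of the Freyd envelope $\cA\fp$. Each object of $\cA\fp$ is the image of some $\hat f$ with $f$ in $\cT^c$, and $D$ sends it to the image of $\widehat{f^\vee}$. Since $\bar f=0$ if and only if $\overline{f^\vee}=0$, we have $D\cB=\cB$. So $D$ descends to a duality of $\bA\fp$ fixing $\bunit$, and two nonzero subobjects of $\bunit$ in $\bA\fp$ must meet. Every nonzero subobject in $\bA$ contains a nonzero finitely presented one, which gives the first claim. Thus $\bE$ is an indecomposable injective, and its endomorphism ring is local. Now apply~\eqref{eq:hom}.
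\end{proof}

\begin{Thm}\label{thm:dec}
Let $F$ be a residue field at $\cB$. The finitely presented objects of $\bA$ have finite length, the socle $\sigma$ of $\bunit$ is simple, and $\EB\cong E(\sigma)$. Moreover
\[
U(\unit)\cong\coprod_S E(S)^{(m_S)},\qquad m_S=\dim_{\End(S)}\Hom(\bar FS,\hunit),
\]
where $S$ runs over the isomorphism classes of simple objects of $\bA$. Each $E(S)$ has a local endomorphism ring, and $m_\sigma\geq1$.
\end{Thm}

\begin{proof}
The functor $F$ preserves rigid objects, so $\bar F$ preserves finitely presented objects. Being exact and faithful, it preserves strict inclusions. This gives finite length. Consequently every object of $\bA$ has an essential socle, and coproducts of injectives are injective. By Lemma~\ref{lem:uniform}, $\sigma$ is simple, and so $\EB\cong E(\sigma)$.

By adjunction $\Hom(S,\bar U\hunit)\cong\Hom(\bar FS,\hunit)$. So the injective $\bar U\hunit$ has socle $\coprod_S S^{(m_S)}$, and it is the corresponding coproduct of injective hulls. Since $R$ preserves coproducts, $\coprod_SE(S)^{(m_S)}$ is $\cB$-injective. It has the same image in $\bA$ as $U(\unit)$, so the two are isomorphic by~\eqref{eq:hom}. The endomorphism rings are local by~\eqref{eq:hom} again. Finally, $\bar F\sigma$ is a nonzero subobject of $\hunit$, so $m_\sigma\ge1$.
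\end{proof}

\begin{Def}
We say that $\bA$ is \emph{pointed} if its finitely presented objects have finite length and its simple objects are $\otimes$-invertible. Then $\bunit$ is simple and $\kappa:=\End(\bunit)$ is a field.
\end{Def}

\begin{Lem}\label{lem:cell}
For $\cT$ cellular, the following are equivalent:
\begin{enumerate}[\rm(i)]
\item $\bunit$ is simple.
\item Every nonzero map $\bar u\to\bunit$, with $u\in\cT$ invertible, is an isomorphism.
\item $\bA$ is pointed, and its simple objects are the $\bar u$ with $u$ invertible.
\end{enumerate}
They hold if there is a semisimple residue field at $\cB$.
\end{Lem}

\begin{proof}
Clearly (iii)$\Rightarrow$(i)$\Rightarrow$(ii). Under (ii), every nonzero map between two objects of the form $\bar u$ is invertible. By \cite[1.2]{Rin}, the objects having a finite filtration with quotients $\bar u$ then form a subcategory closed under kernels, cokernels and extensions, whose simple objects are the $\bar u$. By cellularity it contains every $\bar x$ with $x$ compact, so it is all of $\bA\fp$. This gives (iii). Finally, if $\bar F\bunit=\hunit$ is simple then so is $\bunit$.
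\end{proof}

The next result covers all the tt-fields used in~\cite{BC}.

\begin{Thm}\label{thm:twists}
Let $\cT$ be cellular and let $F\colon\cT\to\cF$ be a residue field at $\cB$. Suppose that $\cF$ is semisimple, or that $\cF=\Stab(LC_p)$ for a field $L$ of characteristic $p$. Then $U(\unit)$ is a coproduct of objects $u\otimes\EB$ with $u$ invertible.
\end{Thm}

\begin{proof}
Since $E(\bar u\otimes\sigma)\cong u\otimes\EB$, we must show that every $S$ with $m_S\ne0$ has the form $\bar u\otimes\sigma$. If $\bunit$ is simple this follows from Lemma~\ref{lem:cell}. Otherwise $\cF=\Stab(LC_p)$ with $p$ odd, and the invertible objects of $\cF$ are $L$ and $\Omega L$. Up to isomorphism, the only nonzero non-invertible map from one of them to $\unit$ is the map $\Omega L\to L$ classifying the almost split sequence $0\to L\to L[t]/t^2\to L\to0$. Its image in $\MF$ is simple.

By Lemma~\ref{lem:cell} there is a nonzero non-invertible map $s\colon\bar v\to\bunit$ with $v$ invertible. Then $\bar Fs$ has simple image. Hence $s$ has image $\sigma$, and $\bar F\sigma$ is simple. So $\tau:=\bar v^{-1}\otimes\sigma$ is a simple quotient of $\bunit$ with $\bar F\tau$ simple.

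Let $E(S)$ be a summand of $U(\unit)$. By cellularity there is a nonzero map $a\colon u\to E(S)\subseteq U(\unit)$ with $u$ invertible. Let $b\colon Fu\to\unit$ be its adjoint. By adjunction, $\bar a$ vanishes on a subobject $N\subseteq\bar u$ if and only if $\hat b$ vanishes on $\bar FN$. If $b$ is invertible, then $\bar a$ is a monomorphism and $S\cong\bar u\otimes\sigma$. If not, $\hat b$ has simple image, so it factors through the unique simple quotient $\bar F(\bar u\otimes\tau)$ of $\widehat{Fu}$. Then $\bar a\neq0$ factors through $\bar u\otimes\tau$, and $S\cong\bar u\otimes\bar v^{-1}\otimes\sigma$.
\end{proof}

\section{Residue fields with $U(\unit)\cong\EB$}\label{sec:ring}

\begin{Thm}\label{thm:ring}
Suppose that $\bA$ is pointed. The following are equivalent:
\begin{enumerate}[\rm(i)]
\item There is a symmetric residue field at $\cB$.
\item $\EB$ admits the structure of a commutative ring.
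\item There is a symmetric residue field $F_0\colon\cT\to\cF_0$ at $\cB$, with $\cF_0$ semisimple, whose right adjoint satisfies $U_0(\unit)\cong\EB$.
\end{enumerate}
If $\operatorname{char}\kappa\neq2$, they always hold.
\end{Thm}

We assume that $\bA$ is pointed until the end of the proof, and call its simple objects \emph{lines}. The symmetry of $\ell\otimes\ell$ is a scalar $\pm1$ for each line $\ell$. We call $\ell$ \emph{even} if this scalar is $1$, and \emph{odd} otherwise. A commutative algebra $A$ in $\bA$ is \emph{tight} if its unit is an isomorphism of $\bunit$ onto $\soc(A)$. Socles are always taken in $\bA$, and they are essential.

\begin{Lem}\label{lem:flat}
The tensor product of $\bA$ is exact. If $A$ is tight, then each $A\otimes\ell$ is a simple $A$-module with socle $\ell$, and $\otimes_A$ is exact.
\end{Lem}

\begin{proof}
Resolve $N\in\bA$ by a complex $C$ of coproducts of the flat objects $\bar x$. The functors $M\mapsto\mathrm H_i(M\otimes C)$ take short exact sequences to long ones and commute with directed unions. For $i>0$ they vanish on lines, hence on all objects. So $-\otimes N$ is exact.

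A nonzero ideal of a tight algebra $A$ contains the socle, hence the unit. So $A\otimes\ell$ is a simple and invertible $A$-module, and its socle is $\ell$. The modules $A\otimes\bar x$ are flat generators, and they have finite filtrations with quotients of the form $A\otimes\ell$. The first argument therefore applies to $A$-modules too.
\end{proof}

The next lemma is a Frobenius exactness statement in the spirit of~\cite{EO}.

\begin{Lem}\label{lem:PBW}
Assume \textup{(i)}, or that $\operatorname{char}\kappa\ne2$. Let $A$ be tight, let $\ell$ be an even line, and let $0\to A\xrightarrow{e}M\to A\otimes\ell\to0$ be an exact sequence of $A$-modules. For all $n\ge1$, multiplication by $e$ is a monomorphism $\Sym^{n-1}_AM\to\Sym^n_AM$ with cokernel $A\otimes\ell^{\otimes n}$.
\end{Lem}

\begin{proof}
The cokernel is $\Sym^n_A(A\otimes\ell)=A\otimes\ell^{\otimes n}$, because $\ell$ is even.

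Suppose that $F$ is a symmetric residue field. The object $\bar F\ell$ is invertible and $\hunit$ is projective, so $\bar F\ell$ is projective. Hence $\bar Fe$ is a split monomorphism of $\bar FA$-modules. Since $\bar F$ commutes with symmetric powers, it sends multiplication by $e$ to a split monomorphism. We conclude because $\bar F$ is exact and faithful.

Suppose instead that $2$ is invertible. The submodule $A\subset M$ induces a filtration of $M^{\otimes_An}$, stable under the symmetric group $\mathfrak S_n$, with quotients $G_0,\dots,G_n$. As $\ell$ is even, $G_i$ is induced from the trivial action of $\mathfrak S_i\times\mathfrak S_{n-i}$ on $A\otimes\ell^{\otimes i}$. By Shapiro's lemma,
\[
\mathrm H_0(\mathfrak S_n;G_i)=A\otimes\ell^{\otimes i},\qquad
\mathrm H_1(\mathfrak S_n;G_i)=(\mathfrak S_i\times\mathfrak S_{n-i})^{\mathrm{ab}}\otimes_{\mathbb Z}(A\otimes\ell^{\otimes i})=0 .
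\]
Thus $\Sym^n_AM$ is an $A$-module of length $n+1$, for every $n$. The cokernel of our map is simple, so its kernel has length zero.
\end{proof}

\begin{Lem}\label{lem:grow}
Assume \textup{(i)}, or that $\operatorname{char}\kappa\neq2$. Let $A\subsetneq\bE$ be a subobject containing $\bunit$, equipped with a tight algebra structure. Then $A$ is a proper subalgebra of a tight algebra.
\end{Lem}

\begin{proof}
Choose a line $\ell\subseteq\bE/A$ and let $N\subseteq\bE$ be its preimage. Push out the sequence $0\to A\otimes A\to A\otimes N\to A\otimes\ell\to0$ along the multiplication of $A$. We obtain an exact sequence of $A$-modules
\[
0\to A\xrightarrow{e}M\to A\otimes\ell\to0
\]
in which the preimage of $\ell=\soc(A\otimes\ell)$ is $N$. Every line in $M$ lies in this preimage. Hence $\soc(M)=\soc(N)=\bunit$.

\emph{Suppose that $\ell$ is odd.} Then $2$ is invertible, so taking $\mathfrak S_2$-coinvariants is exact. The filtration of $M\otimes_AM$ has quotients $A$, then two copies of $A\otimes\ell$ that are interchanged, then $A\otimes\ell^{\otimes2}$ with the sign action. So $\Sym^2_AM$ has length $2$. Multiplication by $e$ maps $M$ onto it, as $\Sym^2_A(A\otimes\ell)=0$, and is therefore an isomorphism. Its inverse defines a commutative multiplication on $M$ with unit $e$. The associator $M^{\otimes_A3}\to M$ vanishes when any factor is restricted to $A$. It thus factors through $A\otimes\ell^{\otimes3}$ and is determined by a map $\ell^{\otimes3}\to M$. This map is zero, because $\ell^{\otimes3}$ is an odd line and $\soc(M)=\bunit$. So $M$ is a tight algebra.

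\emph{Suppose that $\ell$ is even.} Let $P$ be the colimit of the modules $P_n=\Sym^n_AM$ along multiplication by $e$. By Lemma~\ref{lem:PBW}, it is a commutative algebra filtered by
\[
A=P_0\subset M=P_1\subset P_2\subset\cdots,
\]
with $\gr_nP=A\otimes\ell^{\otimes n}$, and the products $\gr_iP\otimes_A\gr_jP\to\gr_{i+j}P$ are isomorphisms. If $P$ is tight we are done. Otherwise let $n$ be minimal with $\soc(P_n)\ne\bunit$. Then $n\geq2$. Choose a line $\ell'\subset P_n$ other than $\bunit$. It does not lie in $P_{n-1}$, so $A\otimes\ell'\to\gr_nP$ is a nonzero map of simple modules, hence an isomorphism. In other words, $\ell'$ behaves like a monic polynomial of degree $n$: the multiplication $\ell'\otimes P\to P$ induces isomorphisms
\[
\ell'\otimes\gr_jP\xrightarrow{\ \sim\ }\gr_{n+j}P\qquad(j\geq0).
\]
Its image $J$ is therefore an ideal with $P=P_{n-1}\oplus J$. The commutative algebra $P/J$ is isomorphic to $P_{n-1}$ as an $A$-module. It is tight by minimality of $n$, and it contains $M\supsetneq A$.
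\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ring}]
Assume (i), or that $\operatorname{char}\kappa\ne2$. Consider the subobjects $\bunit\subseteq A\subseteq\bE$ equipped with a commutative algebra structure having this inclusion as unit. They are tight. Order them by inclusion of algebras. Unions of chains are again of this kind, so there is a maximal one, $A$. If $A\ne\bE$, Lemma~\ref{lem:grow} gives a tight algebra $A'\supsetneq A$. The inclusion $A\to\bE$ extends to $A'$ by injectivity, and the extension is a monomorphism because it is one on the socle. This contradicts maximality. So $A=\bE$, and (ii) follows from~\eqref{eq:hom}.

Now assume (ii). The algebra $\bE$ is tight, since its unit is nonzero. Let $\cF_0$ be the category of $\bE$-modules in $\bA$. For $N\in\cF_0$, the map $\bE\otimes\soc(N)\to N$ is an isomorphism on socles. Its source is a coproduct of injectives $\bE\otimes\ell$, hence is injective in $\bA$. So this map is an isomorphism. It follows that $\cF_0$ is a semisimple abelian tensor category whose simple objects are invertible. Give it the suspension $\overline{\Sigma\unit}\otimes-$, and declare a triangle exact if the associated long sequence is exact. This makes $\cF_0$ a semisimple tt-field, whose compact objects are those of finite length.

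The functor $F_0(X)=\bE\otimes\bar X$ is symmetric monoidal. It is homological, hence exact. It preserves coproducts, so it has a right adjoint $U_0$. The induced functor on $\cA$ is $\bE\otimes Q(-)$. Its kernel is $\Loc(\cB)$, because $N\to\bE\otimes N$ is a monomorphism for all $N\in\bA$ by Lemma~\ref{lem:flat}. Finally, \eqref{eq:hom} gives natural isomorphisms
\[
\Hom_{\cF_0}(F_0X,\unit)\cong\Hom_{\bA}(\bar X,\bE)\cong\Hom_\cT(X,\EB),
\]
so $U_0(\unit)\cong\EB$. This proves (iii), which trivially implies (i).
\end{proof}

Combining this with Lemma~\ref{lem:cell}, we obtain the following.

\begin{Cor}\label{cor:ring}
Let $\cT$ be cellular. Suppose that there is a symmetric semisimple residue field at $\cB$, or that $\bunit$ is simple and $\operatorname{char}\kappa\ne2$. Then $\EB$ is a commutative ring, and $\EB\cong U_0(\unit)$ for a symmetric semisimple residue field at $\cB$. The second hypothesis holds whenever there is a semisimple residue field at $\cB$ of characteristic not~$2$.\qed
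\end{Cor}

\section{Equivariant spectra}\label{sec:G}

Let $G$ be a compact Lie group and $H$ a closed subgroup, with Weyl group $W=N_G(H)/H$. Let $K=K(p,n)$ be a Morava $K$-theory, $0\le n\le\infty$, and let $k=K_0$, which is $\mathbb Q$ if $n=0$ and $\mathbb F_p$ otherwise. Geometric fixed points give a semisimple residue field $F=K_*\circ\Phi^H$ of $\SH(G)$ at a prime $\cB$. It is symmetric for $p$ odd. Here $U(\unit)=U^H(K)$, where $U^H$ is right adjoint to $\Phi^H\colon\SH(G)\to\SH$.

\begin{Rec}\label{rec:G}
Let $\cS_W$ be the homotopy category of $\mathrm{Fun}(BW,\mathrm{Sp})$. The functor $\Phi^H$ lifts to a symmetric monoidal functor $\Phi\colon\SH(G)\to\cS_W$ with a fully faithful right adjoint $\rho$; see \cite[\S5.1]{AMR}. Hence $U^H(K)=\rho(Y)$, where $Y$ is the coinduced spectrum $\mathrm{Map}(W_+,K)$. On $\cS_W$, it represents the functor $X\mapsto K^0X=\Hom_k(K_0X,k)$. By \cite[Proposition~1.10]{HS}, the underlying spectrum of any summand of $Y$ is a wedge of suspensions of $K$.

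Suppose that $W$ is finite. Then $Y$ represents $X\mapsto\Hom_{kW}(K_0X,k^W)$. So for each finite-dimensional injective $kW$-module $I$, the functor $\Hom_{kW}(K_0(-),I)$ is represented by a summand $Y_I$ of a finite sum of copies of $Y$. We write $I(M)$ for the injective hull of a $kW$-module $M$.
\end{Rec}

\begin{Thm}\label{thm:G}
With this notation, the following hold.
\begin{enumerate}[\rm(a)]
\item $U^H(K)$ is indecomposable if and only if the augmentation ideal of the Pontryagin algebra $K_*(W)$ is nilpotent. For $W$ finite and $n\geq1$, this means that $W$ is a $p$-group.
\item If $W$ is finite, then $\EB\cong\rho(Y_{I(k)})$. The decomposition of $U^H(K)$ into indecomposables contains $\dim_{\End(M)}M$ copies of $\rho(Y_{I(M)})$ for each simple $kW$-module $M$.
\item If $W$ is finite, then $\EB$ admits a ring structure if and only if $I(k)$ admits a $k$-algebra structure for which $W$ acts by algebra automorphisms.
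\end{enumerate}
\end{Thm}

\begin{proof}
Since $\rho$ is fully faithful, decompositions can be studied in $\cS_W$.

(a) Suppose that the augmentation ideal is not nilpotent. Then the finite-dimensional graded $K_*$-algebra $K_*(W)$ is not graded local, so it has an idempotent of degree zero other than $0$ and $1$. This idempotent acts naturally on $K^0X$ for $X\in\cS_W$, and is neither $0$ nor $1$ for $X=W_+$. So it splits $Y$.

For the converse, let bars denote images in the homological residue field of $\SH$ at $K$. There $\bar K$ is the injective hull of the unit \cite[Corollary~3.6]{BC}, so it is indecomposable. The augmentation ideal $\mathfrak a$ of the algebra $\overline{W_+}$ is nilpotent, since this can be checked after applying the faithful exact monoidal functor to graded $K_*$-modules. Each $X\in\cS_W$ gives a $\overline{W_+}$-module $\bar X$. The module $\bar Y$ is coinduced from $\bar K$, so its largest subobject killed by $\mathfrak a$ is $\bar K$. By Recollection~\ref{rec:G}, a nontrivial splitting of $Y$ would split $\bar Y$ into two nonzero submodules. Each would have a nonzero subobject killed by $\mathfrak a$, and $\bar K$ would be decomposable.

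(b) Evaluating the functor represented by $Y_I$ on suspensions of $W_+$, we find that the underlying homotopy groups are $\pi_jY_I\cong\Hom_k(K_{-j},I)$. In particular $\pi_0Y_I\cong I$ as a $kW$-module. A nonzero summand of $Y_I$ is a wedge of spectra $\Sigma^jK$ with $K_{-j}\neq0$, so it has nonzero $\pi_0$. Therefore $Y_I$ is indecomposable when $I$ is. The decomposition of $k^W$ into indecomposable injectives now gives that of $Y$.

By Theorem~\ref{thm:dec}, $\EB$ is a summand of $\rho(Y)$ with a local endomorphism ring, so it is one of the $\rho(Y_{I(M)})$. It receives a nonzero map from $\unit$. Since $\Hom(\unit,\rho Y_{I(M)})=\Hom_{kW}(k,I(M))$, we must have $M=k$.

(c) Put $I=I(k)$. If $\EB$ is a ring, so is $\Phi\EB\cong Y_I$ in $\cS_W$. Then $\pi_0Y_I\cong I$ is a ring on which $W$ acts by automorphisms. Conversely, $\EB$ represents the functor sending $X\in\SH(G)$ to the group of graded $K_*[W]$-linear maps $K_*\Phi X\to K_*\otimes_kI$. The functor $K_*\Phi$ to graded $K_*[W]$-modules is monoidal, by the K\"unneth isomorphism. So an invariant algebra structure on $I$ makes the represented functor lax monoidal. By the Yoneda lemma, $\EB$ is a ring.
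\end{proof}

The condition in (c) holds if $I(k)$ is a permutation module, a property studied by Malle and Robinson~\cite{MR}. It does not always hold.

\begin{Cor}\label{cor:SL2}
Let $G=\mathrm{SL}_2(\mathbb F_p)$ with $p\geq13$, let $H=1$ and let $1\le n\le\infty$. Then $\EB\in\SH(G)$ admits no ring structure.
\end{Cor}

\begin{proof}
Here $W=G$. The module $I=I(k)\otimes_k\bar k$ is the injective hull of the trivial module over the algebraic closure $\bar k$, and it has dimension $p$ \cite[\S7]{Alp}. Suppose that it is an algebra on which $G$ acts by automorphisms. Its socle is spanned by $1$. The Jacobson radical is a $G$-submodule not containing $1$, so it is zero. As $I^G$ has dimension one, $G$ permutes the simple factors of $I$ transitively. If there are $r$ of them, each a matrix algebra of size $d$, then $p=rd^2$ and so $r=p$. Hence $G$ has a subgroup of index $p$. This subgroup contains the centre, as $p$ is odd. But $\mathrm{PSL}_2(\mathbb F_p)$ has no subgroup of index $p$ for $p>11$, by a theorem of Galois \cite[II.8.28]{Hup}. Now apply Theorem~\ref{thm:G}(c).
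\end{proof}

\section{An example in characteristic two}\label{sec:two}

In characteristic $2$, the commutativity in Corollary~\ref{cor:ring} fails for $\EB=K(2,n)$ with $0<n<\infty$; see \cite[Remark~3.4 and Corollary~3.6]{BC}. We show that there may be no ring structure at all. Our example uses the $R$-matrix $1\otimes1+d\otimes d$, which we take from Venkatesh~\cite{Ven}.

Let $k=\mathbb F_2$ and $\Lambda=k[x,y]/(x^2+y^2,y^4)$, a Hopf algebra of dimension $8$ with $x$ and $y$ primitive. Let $\Gamma$ be obtained from $\Lambda$ by adjoining $t$ with
\[
t^2=t,\qquad[t,x]=0,\qquad[t,y]=y.
\]
It has dimension $16$. Its modules are the $\mathbb Z/2$-graded $\Lambda$-modules, graded by the eigenvalues of $t$, with $x$ of degree $0$ and $y$ of degree $1$. Put
\[
T=t\otimes1+1\otimes t,\qquad c=x\otimes y+y^2\otimes y^2,\qquad d=x+y.
\]

\begin{Lem}
The formulas $\Delta(t)=T+c$ and $\varepsilon(t)=0$ extend the Hopf algebra structure of $\Lambda$ to $\Gamma$. The element $\mathcal R=1\otimes1+d\otimes d$ is a triangular structure on $\Gamma$.
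\end{Lem}

\begin{proof}
The element $c$ commutes with $\Lambda\otimes\Lambda$, so $\Delta$ respects the two commutator relations. We have $T^2=T$, $[T,c]=x\otimes y$ and $c^2=x^2\otimes y^2=y^2\otimes y^2$. Hence $(T+c)^2=T+c$. Coassociativity and the counit axiom hold because $c$ is a sum of tensor products of primitive elements. The bialgebra $\Gamma$ is connected as a coalgebra, so it has an antipode.

The element $d$ is primitive and $d^2=0$. This gives $\mathcal R_{21}\mathcal R=1$, as well as $(\Delta\otimes1)\mathcal R=\mathcal R_{13}\mathcal R_{23}$ and $(1\otimes\Delta)\mathcal R=\mathcal R_{13}\mathcal R_{12}$. Moreover $\mathcal R$ commutes with $\Lambda\otimes\Lambda$, and
\[
\mathcal RT\mathcal R^{-1}=T+y\otimes d+d\otimes y=T+x\otimes y+y\otimes x.
\]
Therefore $\mathcal R\Delta(a)\mathcal R^{-1}=\Delta^{\mathrm{op}}(a)$ for $a=x,y,t$.
\end{proof}

So $\Gamma$-modules form a symmetric tensor category. As for group algebras~\cite{BK}, the homotopy category $\cT=\mathrm K(\mathrm{Inj}\,\Gamma)$ is a big tt-category with $\cT^c\simeq\mathrm D^{\mathrm b}(\mathrm{mod}\,\Gamma)$. The two simple modules $k$ and $\chi$ are invertible, so $\cT$ is cellular. The forgetful functor $F\colon\cT\to\mathrm D(k)$ is monoidal, though not symmetric. It is a semisimple residue field at some prime $\cB$.

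\begin{Thm}\label{thm:two}
For this prime $\cB$, the object $\EB$ admits no ring structure.
\end{Thm}

\begin{proof}
We have $U(\unit)=\Gamma^*=I\oplus(I\otimes\chi)$, where $I=\Lambda^*$ is the injective hull of $k$. Only the first summand receives a nonzero map from $\unit$, so $\EB\cong I$ by Theorem~\ref{thm:dec}. A ring structure on $\EB$ would make $I$ an algebra in $\Gamma$-modules. Its unit would span the socle, $x$ and $y$ would act by derivations, and $t$ would satisfy
\[
t(ab)=t(a)\,b+a\,t(b)+x(a)\,y(b)+y^2(a)\,y^2(b).
\]
Let $\xi,\eta\in\Lambda^*$ be dual to $x,y$ in the basis $\{y^i,xy^i\}_{0\le i\le3}$. Then
\[
x\xi=y\eta=1,\qquad x\eta=y\xi=0,\qquad t\xi=0,\qquad t\eta=\eta.
\]
The elements $\xi^2$, $\eta^2$ and $\gamma=\xi\eta+\eta\xi$ are killed by $x$ and $y$, so they are scalars. Since $t(\xi\eta)=\xi\eta+1$ and $t(\eta\xi)=\eta\xi$, we get $0=t(\gamma)=\gamma+1$. Thus $\xi$ and $\eta$ satisfy the Clifford relations of a nondegenerate binary quadratic form. They generate a central simple subalgebra $C$ of dimension $4$. Hence $I\cong C\otimes_kZ$, where the centralizer $Z$ of $C$ has dimension $2$.

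The derivation $x$ preserves $C$, and therefore $Z$. It is nilpotent, so $x^2$ vanishes on $Z$. But $x^2$ is also a derivation, and it kills $\xi$ and $\eta$. So $x^2$ acts as zero on $I$. This is absurd, because $I$ is a faithful $\Lambda$-module and $x^2\ne0$ in $\Lambda$.
\end{proof}

\end{document}
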